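# A rigid Calabi–Yau threefold with nonreal $j$-invariant

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a smooth projective Calabi–Yau threefold $X$, with holonomy $SU(3)$, such that

1) $X$ is rigid, with Hodge numbers $(h^{1,1},h^{2,1})=(8,0)$;

2) the intermediate Jacobian of $X$, which is an elliptic curve, has nonreal $j$-invariant.

As consequences:

i) The conjecture of Cecotti and Vafa, that the $\theta$-angle of a rigid Calabi–Yau threefold is $0$ or $\pi$, is false.

ii) $X$ is not birational to its complex conjugate.

iii) No birational model of $X$ is defined over $\mathbb R$, and in particular none is defined over $\mathbb Q$.

The threefold is fibred over $\mathbb P^1$ in abelian surfaces. These are obtained by gluing two real pencils of elliptic curves along their $3$-torsion, by an isomorphism which complex conjugation does not preserve.

## 1. Introduction

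Let $X$ be a Calabi–Yau threefold, that is, a smooth complex projective threefold with trivial canonical bundle and $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$. It is rigid exactly when $h^{2,1}(X)=0$. In that case $H_3(X,\mathbb Z)$ has rank $2$, and the Hodge structure on $H^3$ is described by one complex number.

**Definition 1.1.** Let $X$ be rigid and let $\Omega\neq0$ be a holomorphic $3$-form on $X$. The *period lattice* of $X$ is
$$\Lambda(X)=\Big\{\int_\Gamma\Omega\ :\ \Gamma\in H_3(X,\mathbb Z)\Big\}\subset\mathbb C .$$
We write $j(X)$ for the $j$-invariant of the intermediate Jacobian $\mathbb C/\Lambda(X)$.

*Remark 1.2.* The conjugate threefold $\overline X$ has the conjugate lattice, so $j(\overline X)=\overline{j(X)}$. Thus $j(X)$ is real if $X$ is defined over $\mathbb R$. Moreover, $j(X)$ is real if and only if $\Lambda(X)$ is homothetic to a lattice $\mathbb Z+\mathbb Z\tau$ with $\operatorname{Re}\tau\in\{0,\frac12\}$.

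In type IIB string theory on $X$, the period ratio $\tau$ is the coupling of the graviphoton, and $\theta=2\pi\operatorname{Re}\tau$ is its theta angle. Reality of $j(X)$ means that this sector is invariant under time reversal. Cecotti and Vafa observed that $j(X)$ is real for the more than fifty rigid threefolds then known. They conjectured that this always holds ([CV], equation (6) and the discussion following it).

The invariant had been determined exactly for certain threefolds with complex multiplication [Mol], and studied numerically for double octics [CvS]. Time reversal for nonrigid threefolds was later investigated in [BEKK]. Cynk, Schütt and van Straten gave a rigid double octic with equations over $\mathbb Q(\sqrt{-3})$ [CSvS], but nonreal equations alone do not decide whether $j$ is real. To our knowledge the conjecture has remained open. We disprove it.

**Theorem 1.3.** *There is a rigid Calabi–Yau threefold $X$, with $h^{1,1}(X)=8$ and $\pi_1(X)\cong\mathbb Z/3$, whose period lattice is homothetic to*
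$$\mathbb Z+\mathbb Z\Big(\frac16+\frac{ir}{3}\Big),\qquad 1.12<r<1.65 .$$
*Here $r$ is the quotient of two explicit real integrals. The number $j(X)$ is not real.*

*Remark 1.4.* Since $\pi_1(X)$ is finite, the Beauville–Bogomolov decomposition shows that the Ricci-flat Kähler metrics of $X$ have holonomy $SU(3)$.

**Corollary 1.5.**

1) *The Cecotti–Vafa conjecture is false.*

2) *$X$ is birational neither to $\overline X$ nor to any variety defined over $\mathbb R$.*

Here is an outline of the construction. We start from the pencil $E_t$ in Beauville's list [Bea] with singular fibres $I_6,I_3,I_2,I_1$, and form the products $E_t\times E_{9-t}$. Fibre products of rational elliptic surfaces go back to Schoen [Sch]. Twisted products like this one were studied by Hulek and Verrill [HV], and correspondences between such products and rigid threefolds by Kapustka [Kap].

Our two pencils have isomorphic $3$-torsion. We divide their product by the graph of an isomorphism, as in the gluing of Frey and Kani [FK]. There are three such isomorphisms up to sign. One is real, and the other two are conjugate to each other. We choose a nonreal one.

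The device of making a quotient of a product nonreal, through finite data to which the conjugation of $\mathbb P^1$ does not lift, was used by Catanese for surfaces of general type [Cat]. Aspinwall and Morrison showed how a finite quotient can break a symmetry of periods through the integral structure [AM]. In our case the periods are rational combinations of those of a real threefold, and the nonreal gluing shifts the integral lattice by a rational amount which we compute exactly. Rough estimates, which can be checked by hand, then suffice. These are in Section 2, and the geometry is in Section 3.

*Remark 1.6.* The conjecture is stated for all rigid Calabi–Yau threefolds. We do not know whether it also fails for simply connected ones.

## 2. A nonreal lattice

Put $p=3+6t-t^2$ and consider
$$E_t:\quad y^2=x(x^2-px+16t),\qquad \omega=\frac{dx}{2\pi y}.$$
The discriminant is $2^{12}t^2(t-1)^3(t-9)$, and the fibres at $t=0,1,9$ have types $I_2,I_3,I_1$.

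At infinity, set $x=t^2\xi$ and $y=t^3\eta$. The limit curve is the nodal cubic $\eta^2=\xi^2(\xi+1)$, the fibre has type $I_6$, and
$$\omega=\frac1t\cdot\frac{d\xi}{2\pi\eta}.\tag{1}$$
So this is a rational elliptic surface. By the Shioda–Tate formula its Mordell–Weil rank is $8-(5+2+1)=0$.

For $t>0$ write $k=\sqrt t$. Then
$$p+8k=(3-k)(1+k)^3,\qquad p-8k=(3+k)(1-k)^3 .$$
The roots $e_\pm$ of $x^2-px+16t$ are thus positive for $0<t<1$ and nonreal for $1<t<9$. We use three cycles on $E_t$, each the inverse image of a real interval of the $x$-line:

- $\alpha$ lies over $[0,e_-]$, for $0<t<1$;
- $\beta$ lies over $[-\infty,0]$, for $0<t<9$;
- $\gamma$ lies over $[0,+\infty]$, for $1<t<9$.

Two disjoint arcs joining the four branch points in pairs give the same homology class, up to sign. Hence $\alpha,\beta,\gamma$ are the vanishing classes at $t=0,1,9$, respectively.

We identify all the groups $H_1(E_t,\mathbb Z)$ with one lattice $V$ by parallel transport in the closed upper half plane. We write $\varpi_v(t)=\int_v\omega$ for $v\in V$.

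**Definition 2.1.** Let $\mu(u,v)$ be the arithmetic–geometric mean of $\sqrt u$ and $\sqrt v$. Put
$$a=\frac1{\mu(p+8k,\,p-8k)},\qquad b=\frac2{\mu(16k,\,8k+p)},\qquad c=\frac2{\mu(16k,\,8k-p)}$$
on $(0,1)$, $(0,9)$ and $(1,9)$, respectively. Let $\rho$ equal $a$ on $(0,1)$ and $c/2$ on $(1,9)$. For any function $h$, write $h^*(t)=h(9-t)$. Finally, set
$$I=\int_1^8bb^*\,dt,\qquad J=\int_0^8\rho\, b^*\,dt+2\int_8^9\rho\, b^*\,dt,\qquad r=J/I .$$

**Lemma 2.2.** *The cycles can be oriented so that $\varpi_\alpha=-a$, $\varpi_\beta=-ib$ and $\varpi_\gamma=c$ on their intervals of definition. With $\delta=\alpha-\beta$, the pair $\gamma,\delta$ is a basis of $V$, and*
$$\beta=\gamma+2\delta,\qquad\alpha=\gamma+3\delta .$$
*Normalize $\det(\gamma,\delta)=1$. The counterclockwise monodromy at a fibre $I_n$ over $0$, $1$ or $9$, with vanishing class $v$, is $x\mapsto x+n\det(x,v)v$. The vanishing class at $\infty$ is $\delta$, and*
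$$\int_0^9\rho\,dt=\pi.\tag{2}$$

*Proof.* I. We use Gauss's formula
$$\int_0^\infty\frac{dx}{\sqrt{x(x+u)(x+v)}}=\frac{\pi}{\mu(u,v)}.$$
After one step of the mean, and analytic continuation in $q$, it gives
$$\int_0^\infty\frac{dx}{\sqrt{x(x^2+qx+16k^2)}}=\frac{2\pi}{\mu(16k,\,8k+q)}\qquad(q>-8k).$$
Taking $q=\pm p$ yields the periods of $\beta$ and $\gamma$. For $\alpha$, integrate over $[e_+,\infty]$ and use $\mu(e_+,e_+-e_-)=\mu(p+8k,p-8k)$.

II. The cycles $\alpha,\beta$ meet once, so they form a basis. The cycles $\beta,\gamma$ meet twice and have $\mathbb R$-independent periods, so their intersection number is $\pm2$. Since $c>0$, the Picard–Lefschetz formula at the fibre $I_3$ gives
$$\varpi_\gamma=-\frac3\pi\, b\log(t-1)+h(t),$$
with $h$ holomorphic near $1$ and real on the real axis.

Continuing to $t<1$, we find $\operatorname{Im}\varpi_\gamma=-3b$, and $\operatorname{Re}\varpi_\gamma>0$ near $1$. Therefore $\gamma=3\beta-2\alpha$, which gives the stated relations. The same formula shows that the counterclockwise monodromy at $1$ sends $\gamma$ to $\gamma+6\beta$. This fixes the sign in the monodromy formula.

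III. The monodromies at $0,1,9$, applied in this order, send
$$\delta\mapsto-2\gamma-5\delta\mapsto\gamma+\delta\mapsto\delta .$$
So $\delta$ is the vanishing class at $\infty$, and $\varpi_\delta$ is holomorphic on $\mathbb P^1\setminus[0,9]$. By (1), $\varpi_\delta=\pm i/t+O(t^{-2})$.

Conjugation preserves the vanishing class up to sign. The leading term therefore forces $\overline{\varpi_\delta(\bar t)}=-\varpi_\delta(t)$. The jump of $\varpi_\delta$ across $(0,9)$ is then $2\operatorname{Re}\varpi_\delta=-2\rho$. Its singularities are at worst logarithmic, so shrinking a large circle onto $[0,9]$ gives (2). ∎

**Lemma 2.3.** *We have $1.01<I<1.10$ and $1.24<J<1.66$.*

*Proof.* I. The inequalities $(uv)^{1/4}\le\mu(u,v)\le\sqrt{(u+v)/2}$ give
$$\sqrt{8/F}\ \le\ b\ \le\ G^{-1/4},\qquad F=p+24k,\qquad G=kp+8t=(9-t)(1+k)^3\frac{k}{3+k}.$$
The functions $F$, $9-t$, $1+k$ and $k/(3+k)$ are positive and concave in $t$ on $(0,9)$. Both bounds for $b$ are therefore log-convex, and so are the resulting bounds for $bb^*$.

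II. We have $F(2)<45$, $F(4.5)<60.7$ and $F(7)<59.5$. The midpoint rule on $[1,3]$, $[3,6]$, $[6,8]$ underestimates the integral of a convex function. Hence
$$I>\frac{32}{\sqrt{45\cdot59.5}}+\frac{24}{60.7}>1.01 .$$

For the upper bound we use the following values.

| $t$ | $1$ | $2$ | $3$ | $4.5$ | $6$ | $7$ | $8$ |
|---|---|---|---|---|---|---|---|
| $G(t)\ge$ | $16$ | $31.5$ | $44.7$ | $56.6$ | $55.3$ | $45.4$ | $27.2$ |

At $t=1,2,3,4.5$, the function $(GG^*)^{-1/4}$ is thus below $0.219$, $0.163$, $0.142$, $0.133$. The trapezoid rule and the symmetry $t\mapsto9-t$ give
$$I<(0.219+0.163)+(0.163+0.142)+1.5\,(0.142+0.133)<1.10 .$$

III. The function $c$ is decreasing, because both arguments of $\mu$ increase. It tends to $1/\sqrt{12}$ as $t\to9$, and $c\le\big(k(3+k)(k-1)^3\big)^{-1/4}$. Evaluating at $7$ and $8$, we get
$$\rho<0.176\ \text{ on }[7,8],\qquad 0.144<\rho<0.158\ \text{ on }[8,9).$$
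On $(0,1)$ we have
$$a\le\big((9-t)(1-t)^3\big)^{-1/4}<0.6\,(1-t)^{-3/4}.$$

IV. From $24k\le5t+28.8$ we get $F\le62.05$. So $b>0.359$ on $(0,9)$. By convexity,
$$\int_0^1b\,dt\ge\sqrt{8/F(1/2)}>0.59.$$
Using (2), we obtain
$$J>0.359\,(\pi-0.158)+2\cdot0.144\cdot0.59>1.24 .$$

V. The function $b^*$ has the following upper bounds.

| interval | $(0,1]$ | $[1,7]$ | $[7,8]$ | $[8,9)$ |
|---|---|---|---|---|
| $b^*(t)\le$ | $0.438\,t^{-1/4}$ | $0.438$ | $0.5$ | $\frac12(9-t)^{-1/4}$ |

The first holds because $G(t)/(9-t)$ is increasing and $G(8)^{-1/4}<0.438$. The next two follow from the convexity of $G^{-1/4}$. The last follows from $G\ge16t$ on $(0,1]$.

Euler's beta integral gives
$$\int_0^1(t^{-1/4}-1)(1-t)^{-3/4}\,dt=\pi\sqrt2-4<0.443.$$
Together with (2) and III, this yields
$$J<0.438\,(\pi-0.144)+0.438\cdot0.6\cdot0.443+0.062\cdot0.176+2\cdot0.158\cdot\tfrac23<1.66 .\qquad∎$$

**Proposition 2.4.** *The lattice $\Lambda_0=\mathbb Z\,I+\mathbb Z\,(I/6+iJ/3)$ has nonreal $j$-invariant.*

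*Proof.* By Lemma 2.3 we have $1.12<r<1.65$, and so $6<1+4r^2<12$. The period ratio $\tau=\frac16+\frac{ir}3$ is equivalent under $SL_2(\mathbb Z)$ to
$$1-\frac1\tau=\Big(1-\frac6{1+4r^2}\Big)+i\,\frac{12r}{1+4r^2}.$$
This point has real part strictly between $0$ and $\frac12$, and imaginary part greater than $1$. In the standard fundamental domain, $j$ is real only on the boundary and on the imaginary axis. ∎

## 3. The threefold, and its periods

Let $E'_t=E_{9-t}$, with its differential $\omega'$, and let $U=\mathbb P^1\setminus\{0,1,8,9,\infty\}$.

Conjugating $x$ and $y$ maps $E_{9-\bar t}$ onto $E'_t$, and $t\mapsto9-\bar t$ preserves the upper half plane. This defines an isomorphism $v\mapsto v'$ from $V$ onto $V'=H_1(E'_t,\mathbb Z)$, for which $\varpi_{v'}(t)=\overline{\varpi_v(9-\bar t)}$. In particular
$$\varpi_{\beta'}=ib^*\ \text{ on }(0,9),\qquad\varpi_{\gamma'}=c^*\ \text{ on }(0,8).\tag{3}$$
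Since $t\mapsto 9-\bar t$ reverses orientation, the monodromy formula for $E'$ is $x'\mapsto x'-n\det(x,v)v'$.

The singular fibres and their vanishing classes are as follows.

| $s$ | $0$ | $1$ | $8$ | $9$ | $\infty$ |
|---|---|---|---|---|---|
| $E$ | $I_2,\ \alpha$ | $I_3,\ \beta$ | smooth | $I_1,\ \gamma$ | $I_6,\ \delta$ |
| $E'$ | $I_1,\ \gamma'$ | smooth | $I_3,\ \beta'$ | $I_2,\ \alpha'$ | $I_6,\ \delta'$ |

Now put
$$e=\frac{\gamma+\gamma'}3,\qquad f=\frac{\delta+\delta'+\gamma'}3,\qquad H=(V\oplus V')+\mathbb Ze+\mathbb Zf .$$
The group $K=H/(V\oplus V')$ has order $9$. It is the graph of an isomorphism $E_t[3]\to E'_t[3]$. The counterclockwise monodromies $T_s$ act as follows.

| $s$ | $0$ | $1$ | $8$ | $9$ |
|---|---|---|---|---|
| $(T_s-1)e$ | $2\alpha$ | $2\beta$ | $-2\beta'$ | $-2\alpha'$ |
| $(T_s-1)f$ | $(\gamma'-2\alpha)/3=e-\beta$ | $-\beta$ | $-\beta'$ | $-(\gamma+4\alpha')/3=-e-\gamma'-4\delta'$ |

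So $H$ is invariant under monodromy.

**Definition 3.1.** Let $A\to U$ be the family of abelian surfaces
$$A_t=(E_t\times E'_t)/K,\qquad H_1(A_t,\mathbb Z)=H .$$
Let $\Omega$ be the $3$-form on $A$ induced by $dt\wedge\omega\wedge\omega'$.

*Remark 3.2.* Replacing $f$ by $(\delta+\delta'+\kappa\gamma')/3$, with $\kappa\in\mathbb Z/3$, gives the three gluings mentioned in the introduction. Over $t=9/2$, conjugation fixes $\gamma,\gamma'$ and negates $\beta,\beta'$. It therefore changes $\kappa$ into $-\kappa$.

**Proposition 3.3.** *The family $A$ extends to a smooth projective threefold $X\to\mathbb P^1$ on which $\Omega$ is holomorphic and nowhere zero. The fibres over $0,1,8,9,\infty$ have $2,1,1,2,4$ irreducible components, and Euler numbers $4,0,0,4,8$.*

*Proof.* Multiplication by $3$ induces an isogeny $\psi:A\to E\times_UE'$. Let $O,O'$ be the zero sections, and put
$$L=\psi^*\big(\mathcal O(4O)\boxtimes\mathcal O(2O')\big).$$
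This bundle is ample on the fibres. Over a small disc $\Delta$ around each missing point $s$, we construct a smooth proper extension $\mathcal X_s$ of $A$. We also extend a power of $L$ to a bundle which is ample on the central fibre.

Gluing these pieces gives a compact complex manifold with a relatively ample line bundle over $\mathbb P^1$. Such a manifold is projective.

*Step I. The points $1$ and $8$.*

Take $s=1$; the case $s=8$ is symmetric. Let $Y\to\Delta$ be the minimal regular model of $E$. Since $E'$ is smooth over $\Delta$, the threefold $Y\times_\Delta E'$ is smooth, and $\Omega$ is nowhere zero on it.

The monodromy $T_1$ is trivial on $K$, so $K$ acts on this threefold by translations. The action is free, since $K$ injects into $E'[3]$. Let $\mathcal X_1$ be the quotient.

As $K$ surjects onto $E[3]$, it permutes the three components of $I_3\times E'_1$ transitively. The central fibre of $\mathcal X_1$ is therefore irreducible, with Euler number $0$. The closure of
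$$4\,(E[3]\times E')+2\,(E\times E'[3])$$
is invariant and relatively ample. It descends to the required extension of $L$.

*Step II. Toric models at $0$, $9$ and $\infty$.*

Let $u$ be a coordinate on $\Delta$. Write the two curves as $\mathbb C^*/q_i^{\mathbb Z}$, where $q_i$ vanishes to order $n_i$ at $u=0$. Choose linear coordinates $\zeta_1,\zeta_2$ on the universal cover of $A_t$ in which the two vanishing classes are $(1,0)$ and $(0,1)$. Let $N\subset\mathbb Q^2$ be the intersection of $H$ with their rational span, and let $\mathbb T=\mathbb C^2/N$.

Over the punctured disc, $A$ is the quotient of $\mathbb T\times\Delta^*$ by $H/N$. An element $m$ acts by multiplication by $u^{\nu(m)}h_m(u)$. Here $h_m:\Delta\to\mathbb T$ is holomorphic, and $\nu:H/N\hookrightarrow N$ is the local monodromy minus the identity. Put $P=\nu(H/N)$. The definition of $H$ and the tables above give:

| $s$ | $(n_1,n_2)$ | $N$ | $P$ | $[N:P]$ |
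|---|---|---|---|---|
| $0$ | $(2,1)$ | $\mathbb Z^2+\mathbb Z(\frac13,\frac13)$ | $\langle(2,0),(0,1),(-\frac23,\frac13)\rangle$ | $2$ |
| $9$ | $(1,2)$ | $\mathbb Z^2+\mathbb Z(\frac13,\frac13)$ | $\langle(1,0),(0,2),(\frac13,\frac43)\rangle$ | $2$ |
| $\infty$ | $(6,6)$ | $\mathbb Z^2$ | $(2\mathbb Z)^2$ | $4$ |

We use Mumford's construction [Mum], in its analytic form [Nak]. Choose a $P$-invariant unimodular triangulation of $N_{\mathbb R}$ with vertex set $N$. The cones over it, placed at height one, define a smooth toric manifold containing $\mathbb T\times\mathbb C^*$. It has one boundary divisor $D_x$ for each $x\in N$, and $\operatorname{div}(u)=\sum D_x$. Over a small disc, $H/N$ acts on it freely and properly discontinuously, and the quotient $\mathcal X_s$ is proper over the disc.

The central fibre has $[N:P]$ components. Its Euler number is $2[N:P]$, the number of triangles modulo $P$.

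The form $\Omega$ is a unit times $du\wedge d\zeta_1\wedge d\zeta_2$. At $\infty$ this holds because the two factors $1/t$ coming from (1) cancel the double pole of $dt$. The form $du\wedge d\zeta_1\wedge d\zeta_2$ is $u$ times the invariant logarithmic form, so it has neither zeros nor poles.

*Step III. Extending $L$.*

Let $(d_1,d_2)=(2,1)$, and define
$$Q(x)=9\sum_i d_ix_i^2/n_i\qquad(x\in N_{\mathbb R}).$$
The map $\psi$ is given by the characters $z_i=\exp(6\pi i\zeta_i)$ of $\mathbb T$. An element $m$ multiplies $z_i$ by $q_i^{l_i}$, where $l_i=3\nu(m)_i/n_i$.

By the functional equation of the theta function, $L$ is defined by the factors of automorphy
$$\chi_m=\prod_i q_i^{-d_il_i^2}z_i^{-2d_il_i}.$$
Along $D_x$, the order of $z_i$ is $3x_i$ and that of $q_i$ is $n_i$. So the order of $\chi_m$ is $Q(x)-Q(x+\nu(m))$.

Suppose that $\varphi:N\to\mathbb Q$ is such that $\varphi-Q$ is $P$-periodic. After clearing denominators, the $\chi_m$ then linearize $\mathcal O(\sum\varphi(x)D_x)$. This bundle descends to an extension of a power of $L$. By the toric ampleness criterion, it is ample on the central fibre if the piecewise linear extension of $\varphi$ is strictly convex across every edge.

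*Step IV. The triangulations.*

For $s=0$ and $s=9$, take $\varphi=Q$. Take the $N$-invariant triangulation with edge vectors $v_1,v_2,v_3$, chosen as follows:

- for $s=0$, where $Q$ is proportional to $x_1^2+x_2^2$, take $(\frac23,-\frac13),\ (-\frac13,\frac23),\ (-\frac13,-\frac13)$;
- for $s=9$, where $Q$ is proportional to $4x_1^2+x_2^2$, take $(0,1),\ (\frac13,-\frac23),\ (-\frac13,-\frac13)$.

In both cases the three vectors sum to zero, and any two of them form a basis of $N$. Their pairwise scalar products for $Q$ are negative. Thus $Q(v_i)+Q(v_j)>Q(v_i+v_j)$ for $i\ne j$, which is the required strict convexity.

For $s=\infty$, each unit square has exactly one vertex in $(2\mathbb Z)^2$. Cut it along the diagonal through that vertex. Define $\varphi$ by lowering $Q$ by a small rational $\varepsilon>0$ on $(2\mathbb Z)^2$. This makes $\varphi$ strictly convex across the diagonals, and it remains so across the sides of the squares. ∎

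**Proposition 3.4.** *$X$ is a Calabi–Yau threefold with $\pi_1(X)\cong\mathbb Z/3$, $h^{1,1}(X)=8$ and $h^{2,1}(X)=0$.*

*Proof.* The zero section extends through every $\mathcal X_s$. By construction, $\pi_1(\mathcal X_s)$ equals $H/N$ for $s=0,9,\infty$. It equals $H/\mathbb Z\beta$ for $s=1$ and $H/\mathbb Z\beta'$ for $s=8$. These five sublattices generate $(V\oplus V')+\mathbb Ze$, which has index $3$ in $H$. Van Kampen's theorem gives $\pi_1(X)\cong\mathbb Z/3$.

Hence $H^1(\mathcal O_X)=0$, and $H^2(\mathcal O_X)=0$ by Serre duality. In particular $h^{1,1}(X)$ is the rank of $\operatorname{Pic}X$.

As $X$ is projective, $A$ is an abelian scheme over $U$. The map $\psi$ is algebraic, because homomorphisms of abelian schemes over $U$ are the same as morphisms of their variations of Hodge structure [Del, 4.4.3]. So the generic fibre of $X$ is isogenous over $\mathbb C(t)$ to $E\times E'$.

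Both factors have Mordell–Weil rank zero. They are not isogenous, since they have different places of bad reduction. The Picard group of the generic fibre therefore has rank $2$. By Proposition 3.3, the vertical divisors span a group of rank at most $1+(1+1+3)=6$. Thus $h^{1,1}\le8$.

On the other hand, adding the Euler numbers of the singular fibres gives
$$2(h^{1,1}-h^{2,1})=4+4+8=16 .$$
This forces $h^{1,1}=8$ and $h^{2,1}=0$. ∎

It remains to find an integral basis of $3$-cycles.

**Theorem 3.5.** *The period lattice of $\Omega$ on $X$ is $\Lambda_0$.*

*Proof.* Identify $H_2(A_t,\mathbb Z)$ with $\bigwedge^2H$, and put $\varpi_w=\int_w\omega\wedge\omega'$. This function of $w$ vanishes on $\bigwedge^2V$ and on $\bigwedge^2V'$. For $v\in V$ and $x'\in V'$ we have $\varpi_{v\wedge x'}=\varpi_v\varpi_{x'}$.

*Step I. The first cycle.*

Over the segment $[1,8]$, the tori $\beta\times\beta'$ sweep out a $3$-sphere in the fibre product. Indeed, the first circle can be taken to collapse at $1$ and the second at $8$. Near this segment, $X$ is the free quotient of the fibre product by $K$. Let $\Gamma_1$ be the image of the sphere. By Lemma 2.2 and (3),
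$$\int_{\Gamma_1}\Omega=\int_1^8(-ib)(ib^*)\,dt=I .$$

*Step II. The second cycle.*

The elements
$$m_1=\frac{2\beta+2\beta'+\gamma'}3=2e+4f-\gamma',\qquad m_8=\frac{\gamma+\delta+2\beta'}3=e+f+\delta'$$
lie in $H$. They are fixed by $T_1$ and $T_8$, respectively. Define classes in $\bigwedge^2H$ by
$$w_0=f\wedge(\delta+2\alpha),\qquad w_1=f\wedge m_1,\qquad w_8=f\wedge m_8,$$
and put $u_s=(T_s-1)w_s$. Using $T_0(\delta+2\alpha)=\delta$ and the monodromy table, we find
$$
\begin{aligned}
3u_0&=(\gamma'-2\alpha)\wedge\delta+2\alpha\wedge(\delta+\delta'+\gamma')=\alpha\wedge\beta'+\beta\wedge\gamma',\\
3u_1&=-2\beta\wedge\beta'-\beta\wedge\gamma',\\
3u_8&=(\gamma+\delta)\wedge\beta'=\tfrac12(\gamma+\beta)\wedge\beta' .
\end{aligned}
$$
Since $\alpha-2\beta+\gamma+\delta=0$, we have $u_0+u_1+u_8=0$.

Fix $t_0$ in the upper half plane. For $s=0,1,8$, let $\ell_s$ be the loop which runs from $t_0$ towards $s$ in the upper half plane, circles $s$ counterclockwise, and returns.

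Transport a $2$-cycle of class $w_s$ along $\ell_s$. The three resulting $3$-chains have total boundary in $A_{t_0}$, of class $\sum u_s=0$. Adding a $3$-chain in $A_{t_0}$, on which $\Omega$ vanishes, we obtain a $3$-cycle $\Gamma_2$.

The functions $\varpi_w$ grow at most like $\log^2|t-s|$, so the small circles contribute nothing in the limit. Therefore
$$\int_{\Gamma_2}\Omega=-\sum_s\int_{t_0}^s\varpi_{u_s}\,dt=\int_0^1\varpi_{u_0}\,dt-\int_1^8\varpi_{u_8}\,dt .$$
The second equality uses $\sum u_s=0$ to move $t_0$ to $1$.

By Lemma 2.2 and (3),
$$\varpi_{u_0}=-\tfrac i3(ab^*+bc^*)\ \text{ on }(0,1),\qquad\varpi_{u_8}=\tfrac16(bb^*+icb^*)\ \text{ on }(1,8).$$
Since $\int_0^1bc^*\,dt=2\int_8^9\rho\,b^*\,dt$, we conclude that
$$\int_{\Gamma_2}\Omega=-\frac I6-\frac{iJ}3 .$$

*Step III. The two cycles form a basis.*

The loop $\ell_0$ misses $[1,8]$. Each of $\ell_1$ and $\ell_8$ crosses it once, and they do so in opposite directions. The class $\beta\wedge\beta'$ is fixed by $T_1$ and $T_8$. Hence, up to sign, $\Gamma_1\cdot\Gamma_2$ is the intersection number in $A_t$ of $\beta\wedge\beta'$ with
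$$w_1-w_8=f\wedge(m_1-m_8).$$

Modulo $\mathbb Q\beta+\mathbb Q\beta'$ we have $\gamma\equiv-2\delta$ and $\gamma'\equiv-2\delta'$. Thus
$$f\equiv\frac{\delta-\delta'}3,\qquad m_1-m_8\equiv\frac{\delta-2\delta'}3,$$
and
$$\beta\wedge\beta'\wedge(w_1-w_8)=-\tfrac19\,\beta\wedge\beta'\wedge\delta\wedge\delta' .$$
The vectors $\beta,\beta',\delta,\delta'$ form a basis of $V\oplus V'$, which has index $9$ in $H$. So the right-hand side generates $\bigwedge^4H$, and $\Gamma_1\cdot\Gamma_2=\pm1$.

By Proposition 3.4, $H_3(X,\mathbb Z)$ has rank $2$. It follows that $\Gamma_1,\Gamma_2$ form a basis modulo torsion. Their periods generate $\Lambda_0$. ∎

*Proof of Theorem 1.3.* Combine Propositions 3.3 and 3.4 with Theorem 3.5, Lemma 2.3 and Proposition 2.4. ∎

*Proof of Corollary 1.5.* Part 1) restates that $j(X)\notin\mathbb R$.

For part 2), a birational morphism of smooth projective threefolds has degree one. It is therefore surjective on $H_3(\,\cdot\,,\mathbb Z)$, and it identifies the holomorphic $3$-forms. So the period lattice, up to homothety, is a birational invariant. As $j(\overline X)=\overline{j(X)}\ne j(X)$, the threefolds $X$ and $\overline X$ are not birational.

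A variety defined over $\mathbb R$ is isomorphic to its conjugate. If it were birational to $X$, it would also be birational to $\overline X$, which is impossible. ∎
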